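# Follow one bad run: a short adequacy proof for Continuous-Eris

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous-Eris is a separation logic for exact samplers of continuous distributions. Its main theorem says that a specification proved with error credits determines the cumulative distribution function (CDF) of an almost surely terminating sampler. We prove this theorem, together with the soundness of the logic on which it rests, using only the non-probabilistic part of Iris. The proof follows a single run along which the failure probability stays strictly above the credit supply. One averaging inequality handles both discrete and continuous sampling.

## 1. Previous work and what is new

De Medeiros, Liu, Li, Aguirre, Birkedal and Tassarotti [1] proved the adequacy of Continuous-Eris, a specification of the lazy uniform sampler, and the partial and CDF adequacy theorems for samplers. Their proof, the simplest we know, has four layers.

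1. **Eris** [2] defines its weakest precondition as a guarded fixed point over an inductively defined lifting modality. Its adequacy proof unfolds both by nested inductions and recombines the error bounds of all random branches. Presampling is justified by the erasure lemma of Clutch [3].
2. **Thin-air credits** are added by a limiting argument from Coneris [4], and **time receipts** [5] by a ghost step counter.
3. **Continuous presampling** is derived from these. Receipts make a finite tape look infinite, and a thin-air credit pays for the error of a Riemann sum.
4. **Indicator functions** turn a specification into bounds on the CDF, as in the discrete work of Marionneau et al. [6].

We replace the first three layers by one argument. Suppose a program verified with ε credits fails within T steps with probability greater than ε. Run it while maintaining the invariant

> credit supply < probability of failing in the remaining steps.

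A random choice preserves both sides on average, so some outcome preserves the inequality, and we follow only that outcome. The run must reach a bad value within T steps, which contradicts the verification.

| Ingredient | Previous proof | This proof |
|---|---|---|
| Weakest precondition | two nested fixed points | explicit formula |
| Bind and frame rules | induction on the fixed points | composition of implications |
| Adequacy | recombine all branches | instantiate the formula |
| Thin-air credit δ | limit δ → 0 | take half the gap in the invariant |
| Continuous presampling | receipts, thin air, Riemann sums | same averaging as a coin toss |

We keep, and prove in full, the elementary erasure identity and the indicator argument. As a by-product, the continuous rule holds for arbitrary nonnegative credit functions. This removes the piecewise continuity restriction that [1] lists as future work. (The Lean port of Iris [12] also contains a probabilistic logic, built on Mathlib. We claim no priority for the use of more general integrals.)

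The ingredients have classical sources. Choosing the outcome is the method of conditional expectations of Erdős and Selfridge [8]. Defining a triple through its continuations follows Pitts and Stark [9] and Appel and Blazy [10]. Treating an execution as a ghost resource follows Turon, Dreyer and Birkedal [11]. What is new, to our knowledge, is the resulting model of error credits.

## 2. Setting and statements

### The language

RandML [1] is a call-by-value language with recursion, higher-order store, and a command `rand N` that is uniform on {0,…,N}. A state σ consists of a heap and a finite map from labels α to *tapes* (N,t), where t is a sequence over {0,…,N}.

The command `tape N` allocates an empty tape. The command `rand α N` pops the head of α if α is nonempty and has bound N, and otherwise behaves as `rand N`. All reductions other than `rand` are deterministic, and neither read nor change the contents of existing tapes.

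Reduction takes place under evaluation contexts K, which compose. If e is not a value, neither is K[e]. Whether K[v] is a value does not depend on the value v.

We also allow infinite tapes. This does not affect runs from ordinary states, and every configuration still has finitely many successors. Write Pr[e,σ ⇓ S] for the probability of terminating with a value in S. It is the supremum over n of the probability of doing so within n steps.

### Means

For F: {0,…,N} → [0,∞), let 𝔼F be its average. For F: [0,1] → [0,∞), let 𝔼F be its lower integral:

𝔼F = sup { ∫₀¹ s : s is a step function and s ≤ F }.

Step functions may take arbitrary values at their finitely many breakpoints. Thus 𝔼F equals the Riemann integral when that exists, and is at most the Lebesgue integral when F is measurable. We use 𝔼F only when it is finite.

Fix a binary expansion bin(r) of each r ∈ [0,1]. For m ∈ ℕ ∪ {∞}, let binₘ(r) be its first m digits.

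### The logic

As in [1], the logic is presented by rules over Iris [7]. It inherits ∗, −∗, □, ▷, Löb induction, ghost state, invariants, basic updates ⇛, and mask-changing updates ⇛[E,E′]. It adds heap and tape assertions ℓ ↦ v and α ↪ (N,t), credits ↯(a), receipts ⧗(m), an assertion StepsLeft(k), and weakest preconditions. Triples are

{P} e {Φ} := □(P −∗ wp_⊤ e {Φ}).

"Provable" means derivable in Iris from the following rules. We omit the mask when it is the same throughout a rule.

**Resource laws.**

- ↯(a+b) ⊣⊢ ↯(a) ∗ ↯(b), and ↯(1) ⊢ False.
- ⧗(j+m) ⊣⊢ ⧗(j) ∗ ⧗(m).
- ⊢ ⇛ (↯(0) ∗ ⧗(0)).
- StepsLeft(k) ∗ ⧗(m) ⊢ StepsLeft(k−m), and StepsLeft(k) ⊢ False for k < 0.
- All these resources, and the heap and tape assertions, are timeless.

**Structural rules.** Let ▷ₑP mean P if e is a value, and ▷P otherwise.

- (Val) Φ(v) ⊢ wp v {Φ}.
- (Mono) wp e {Φ} ∗ ▷ₑ(∀v. Φ(v) −∗ Ψ(v)) ⊢ wp e {Ψ}.
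- (Bind) wp e {v. wp K[v] {Φ}} ⊢ wp K[e] {Φ}.
- (Upd) ⇛[E,E′] wp_E′ e {v. ⇛[E′,E] Φ(v)} ⊢ wp_E e {Φ}.

These give the usual consequence, frame, mask and invariant rules. The language is sequential, so (Upd) needs no atomicity condition.

**Step rules.** For each row below, with x ranging over its outcomes:

(Step) P ∗ ▷(∀x. Qₓ ∗ ⧗(1) −∗ wp eₓ {Φ}) ⊢ wp e {Φ}.

| | e | P | eₓ | Qₓ |
|---|---|---|---|---|
| 1 | pure redex | True | its reduct | True |
| 2 | `allocN k v`, k ≥ 1 | True | a location ℓ | ℓ ↦ v ∗ … ∗ (ℓ+k−1) ↦ v |
| 3 | `!ℓ` | ℓ ↦ v | v | ℓ ↦ v |
| 4 | `ℓ ← w` | ℓ ↦ v | () | ℓ ↦ w |
| 5 | `tape N` | True | a label α | α ↪ (N,[]) |
| 6 | `rand α N` | α ↪ (N, j::t) | j | α ↪ (N,t) |
| 7 | `rand N` | ↯(𝔼F) | i ∈ {0,…,N} | ↯(F(i)) |
| 8 | `rand α N` | ↯(𝔼F) ∗ α ↪ (M,t), with t = [] or M ≠ N | i ∈ {0,…,N} | ↯(F(i)) ∗ α ↪ (M,t) |

The rule for recursive functions follows from row 1 and Löb induction.

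**Ghost rules.** For each row below and every e:

(Ghost) P ∗ (∀x. Qₓ −∗ wp e {Φ}) ⊢ wp e {Φ}.

| | P | x | Qₓ |
|---|---|---|---|
| 9 | True | δ > 0 | ↯(δ) |
| 10 | True | k ∈ ℕ | StepsLeft(k) |
| 11 | ↯(𝔼F) ∗ α ↪ (N,t), t finite | i ∈ {0,…,N} | ↯(F(i)) ∗ α ↪ (N, t·i) |
| 12 | ↯(𝔼F) ∗ α ↪ (1,[]) | r ∈ [0,1] | ↯(F(r)) ∗ α ↪ (1, binₘ(r)) |

Rows 1–11 are those of Continuous-Eris. We add row 12, for every m ∈ ℕ ∪ {∞}, and prove it sound directly. Adding a rule only strengthens the adequacy theorems.

### The theorems

**Theorem 1 (adequacy).** Let φ be a pure predicate on values. If {↯(ε)} e {φ} is provable, then Pr[e,σ ⇓ ¬φ] ≤ ε for every σ.

The lazy uniform sampler is `U () = (ref None, tape 1)`. The assertion IsReal (ℓ,α) r says that ℓ points to a linked list of bits, that InfiniteTape α f holds for some f, and that the list followed by f is a binary expansion of r. The empty list is ℓ ↦ None. In [1],

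InfiniteTape α f := ∃k,t. α ↪ (1,t) ∗ StepsLeft(k) ∗ k < |t| ∗ (∀i < k. t[i] = f(i)).

In our setting one may instead simply take InfiniteTape α f := α ↪ (1,f), which is read by row 6.

**Theorem 2 (uniform sampler).** With either definition, for every F: [0,1] → [0,∞) with 𝔼F < ∞, the following is provable:

{↯(𝔼F)} U () {v. ∃r. ↯(F(r)) ∗ IsReal v r}.

A constructive real is a possibly stateful function that returns approximations:

IsApprox v r := ∃I. I ∗ □∀p ∈ ℤ. {I} v p {a. a ∈ ℤ ∗ I ∗ |a − 2ᵖr| ≤ 1}.

For integers B and C, put q = B/2^C. The checker of [1] is

```
Cmp v w p     = let a = v p in let b = w p in
                if a+2 < b then -1 else
                if b+2 < a then  1 else Cmp v w (p+1)
Checker e B C = Cmp e w_q 0
```

Here w_q, written `Rscal (OfZ B) C` in [1], is the pure function that on input p shifts B by p−C bits. Its result b satisfies |b − 2ᵖq| ≤ 1.

**Theorem 3 (partial and CDF adequacy).** Let h: ℝ → [0,∞) be integrable. Suppose that

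{↯(∫ F h)} e {v. ∃r. ↯(F(r)) ∗ IsApprox v r}

is provable whenever F is the indicator of a bounded interval. Then for all σ, B and C, writing c = Checker e B C,

Pr[c,σ ⇓ ≠ 1] ≤ ∫_{x<q} h(x) dx and Pr[c,σ ⇓ ≠ −1] ≤ ∫_{x>q} h(x) dx.

If moreover ∫h = 1 and c terminates almost surely, then

Pr[c,σ ⇓ −1] = ∫_{x<q} h(x) dx.

In [1] the triple is assumed for all bounded, integrable, piecewise continuous F ≥ 0, so Theorem 3 contains both sampler theorems stated there.

### What we use from Iris

We use the proof rules of Iris and three standard facts from [7]. None involves probability or a program logic.

**(I1) Consistency.** Put ⊥₀ = False and ⊥ₙ₊₁ = ▷⇛[∅,∅] ⊥ₙ. For no n is ⇛[⊤,∅] ⊥ₙ provable. This is the consistency of the base logic under finitely many updates and laters, with the definition of ⇛[·,·] unfolded.

**(I2) Ghost maps.** For any σ one can allocate an authoritative assertion H(σ) whose fragments are ℓ ↦ v and α ↪ (N,t). A fragment agrees with σ and can be updated together with H(σ). A fresh entry can be added to σ, yielding its fragment.

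**(I3) Ghost counters.** Take the authoritative construction over ([0,∞),+), where a number is valid if it is below 1. It provides a supply ●s and timeless fragments ○a. Fragments split additively, ○1 ⊢ False, and ⊢ ⇛ ○0. For 0 ≤ s < 1 one can allocate ●s ∗ ○s. Finally, ●s ∗ ○a implies a ≤ s, and

●s ∗ ○a ⊢ ⇛ (●(s−a+b) ∗ ○b) whenever b ≥ 0 and s−a+b < 1.

This update is allowed because it leaves the remaining share s−a unchanged.

## 3. Two facts about probability

Fix φ. Let Vₙ(e,σ) ∈ [0,1] be the probability of reaching, within n steps, a value that violates φ. On a value v, it is 0 if φ(v) holds and 1 otherwise. On a non-value, V₀ = 0, and Vₙ₊₁ is the probability-weighted sum of Vₙ over the successors.

**Lemma 4 (deferred decisions).** Let σ[t] denote σ with its tape α set to (N,t).

(a) For finite t, Vₙ(e,σ[t]) is the average over i ∈ {0,…,N} of Vₙ(e,σ[t·i]).

(b) For N = 1 and m ∈ ℕ ∪ {∞}, the function g(r) = Vₙ(e,σ[binₘ(r)]) is a step function with integral Vₙ(e,σ[[]]).

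*Proof.* (a) Induct on n, for all e, σ and t. If n = 0 or e is a value, the state is irrelevant. Otherwise there are three cases.

- If e is not of the form K[`rand α N`], the next step, if any, neither reads nor changes t. Apply the induction hypothesis to each successor.
- If e = K[`rand α N`] and t = j::t′, both sides pop j. Apply the induction hypothesis to K[j] and t′.
- If e = K[`rand α N`] and t is empty, both sides equal the average over i of Vₙ₋₁(K[i],σ[[]]).

(b) Let m be finite. For each w ∈ {0,1}ᵐ, the function g equals Vₙ(e,σ[w]) on the open dyadic interval of length 2⁻ᵐ determined by w. By m applications of (a), the average of these values is Vₙ(e,σ[[]]). For m = ∞, the function g is the same as for m = n, because n steps read at most n entries. ∎

**Lemma 5 (averaging).** Let F and g be nonnegative functions on {0,…,N} or on [0,1]. In the second case let g be a step function. If ε < 𝔼g, then some x satisfies

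ε − 𝔼F + F(x) < g(x).

*Proof.* Otherwise g − ε + 𝔼F ≤ F everywhere. The definition of 𝔼F then gives 𝔼g − ε + 𝔼F ≤ 𝔼F, that is, 𝔼g ≤ ε. ∎

## 4. Proof of Theorem 1

### The model

Fix φ and T ∈ ℕ. Interpret heap and tape assertions by (I2). Take two counters (●,○) and (●′,○′) from (I3), and put

- ↯(a) := ○a,
- ⧗(m) := ○′(m/(T+1)),
- StepsLeft(k) := ∃j ∈ ℕ. ⧗(j) ∗ T ≤ j+k.

The resource laws follow from (I3). In particular, k < 0 forces j ≥ T+1, and then ⧗(j) is contradictory.

For 0 ≤ n ≤ T, the invariant from the introduction is

Wₙ(e) := ∃σ,ε. H(σ) ∗ ●ε ∗ ●′((T−n)/(T+1)) ∗ 0 ≤ ε < Vₙ(e,σ).

Define

- Ref_E(e) := ∀n ≤ T. Wₙ(e) −∗ ⇛[E,∅] ⊥ₙ,
- Cont_E(K,Φ) := ∀v. Φ(v) −∗ Ref_E(K[v]),
- **wp_E e {Φ} := ∀K. ▷ₑ Cont_E(K,Φ) −∗ Ref_E(K[e]).**

Thus Ref(e) refutes the invariant for e. The weakest precondition says that a refutation for every K[v] with Φ(v) yields one for K[e]. These are ordinary Iris propositions, so they may occur in invariants and in other triples.

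### The invariant can be maintained

**Lemma 6.** For rows 1–8, Wₙ(K[e]) implies n ≥ 1, and

Wₙ(K[e]) ∗ P ⊢ ⇛ ∃x. Wₙ₋₁(K[eₓ]) ∗ Qₓ ∗ ⧗(1).

For rows 9–12 and any expression e,

Wₙ(e) ∗ P ⊢ ⇛ ∃x. Wₙ(e) ∗ Qₓ.

*Proof.* Open Wₙ to obtain σ and ε. Let V be the failure probability that appears in it, so that 0 ≤ ε < V ≤ 1.

In rows 1–8, K[e] is not a value and V > 0, so n ≥ 1. Use (I3) to add 1/(T+1) to the second supply. The result (T−n+1)/(T+1) is below 1 and is the amount required by Wₙ₋₁. The new fragment is ⧗(1). It remains to treat the state and the credits.

*Rows 1–6.* By (I2), P guarantees that the indicated step takes place with probability one, to some configuration (K[eₓ],σ′). Hence Vₙ₋₁(K[eₓ],σ′) = V > ε. Updating H(σ) to H(σ′) by (I2) yields Qₓ.

*Rows 7, 8, 11 and 12.* Let g(x) be the failure probability after outcome x:

- in rows 7 and 8, g(i) = Vₙ₋₁(K[i],σ);
- in row 11, g(i) = Vₙ(e,σ[t·i]);
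- in row 12, g(r) = Vₙ(e,σ[binₘ(r)]).

Then 𝔼g = V, by the recursion for Vₙ in the first case and by Lemma 4 in the others. Lemma 5 gives an x with

ε′ := ε − 𝔼F + F(x) < g(x) ≤ 1.

By (I3), ε′ ≥ 0 and we can exchange ●ε ∗ ↯(𝔼F) for ●ε′ ∗ ↯(F(x)). In rows 11 and 12, also update the tape by (I2). This gives Qₓ and restores the invariant.

*Row 9.* Take δ = (V−ε)/2. Add δ to the supply by (I3), obtaining ↯(δ). We still have ε+δ < V.

*Row 10.* Take k = T, witnessed by ⧗(0). ∎

### The rules hold

**(Val)** Apply Cont(K,Φ) to Φ(v).

**(Mono)** Under ▷ₑ, compose ∀v. Φ(v) −∗ Ψ(v) with Cont(K,Ψ) to get Cont(K,Φ). Then apply wp e {Φ}.

**(Bind)** We are given a context K′ and ▷_{K[e]} Cont(K′,Φ), and must prove Ref(K′[K[e]]). Apply the premise to the composite context K′[K[·]]. It remains to show

▷ₑ (∀v. wp K[v] {Φ} −∗ Ref(K′[K[v]])).

Applying wp K[v] {Φ} to K′ proves this, provided we have ▷_{K[v]} Cont(K′,Φ). If e is a value, that is exactly our assumption. Otherwise both the goal and the assumption begin with ▷. Removing it leaves Cont(K′,Φ), which suffices.

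**(Upd)** Updates compose, so ⇛[E₁,E₂] Ref_E₂(e′) ⊢ Ref_E₁(e′) for all masks and all e′. One use of this fact turns Cont_E(K,Φ) into Cont_E′(K, v. ⇛[E′,E] Φ(v)). The premise then gives ⇛[E,E′] Ref_E′(K[e]), and a second use gives Ref_E(K[e]).

**(Ghost)** We are given K, ▷ₑCont(K,Φ) and Wₙ(K[e]). Lemma 6 consumes P and returns Wₙ(K[e]) with some Qₓ. The premise turns Qₓ into wp e {Φ}. Apply this to K, the continuation and Wₙ(K[e]).

**(Step)** We are given K, ▷Cont(K,Φ) and Wₙ(K[e]). Lemma 6 gives n ≥ 1 and Wₙ₋₁(K[eₓ]) ∗ Qₓ ∗ ⧗(1) for some x. The goal is

⇛[E,∅] ▷ ⇛[∅,∅] ⊥ₙ₋₁.

Iris proves ⇛[E,∅] ⇛[∅,E] True, so we may change the mask to ∅ now and restore it under the ▷. It therefore suffices to prove ▷⇛[E,∅] ⊥ₙ₋₁. Remove the ▷ from this goal, from the premise and from the continuation. The premise turns Qₓ ∗ ⧗(1) into wp eₓ {Φ}. Apply this to K, the continuation and Wₙ₋₁(K[eₓ]).

Hence every provable assertion holds in the model, for every φ, every T and every choice of ghost names.

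### Conclusion

Suppose {↯(ε)} e {φ} is provable but Pr[e,σ ⇓ ¬φ] > ε. Choose T with V_T(e,σ) > ε, and use the model for φ and T.

Since ε < 1, facts (I2) and (I3) let us allocate W_T(e) ∗ ↯(ε). The triple gives wp_⊤ e {φ}.

If φ(v) holds, then Vₙ(v,·) = 0, so Wₙ(v) is contradictory. Thus Cont_⊤(K,φ) holds for the empty context K, and we obtain Ref_⊤(e). Applying it to W_T(e) proves ⇛[⊤,∅] ⊥_T, contrary to (I1). ∎

## 5. The sampler theorems

**Proof of Theorem 2.** First we derive the continuous presampling rule of [1], which turns ↯(𝔼F) ∗ α ↪ (1,[]) into ↯(F(r)) ∗ InfiniteTape α (bin(r)) for some r. With our definition of InfiniteTape, this is row 12 with m = ∞. With the definition in [1], obtain StepsLeft(k) from row 10 and use row 12 with m = k+1.

Now execute U () by rows 1, 2 and 5, obtaining ℓ ↦ None and α ↪ (1,[]), and apply this rule to α. The empty list followed by bin(r) is an expansion of r, so IsReal (ℓ,α) r holds. ∎

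**Proof of Theorem 3.** To make do with bounded intervals, we record the last approximant. Let Cmp⁺ be Cmp with its two results −1 and 1 replaced by (−1,a) and (1,a), and let c⁺ be the corresponding checker. The programs differ only in their final return. So, with the same random choices, c returns s exactly when c⁺ returns a pair with first component s.

Given IsApprox v r, open it to obtain I and the persistent specification of v. We claim that for all p ≥ 0,

{I} Cmp⁺ v w_q p {(s,a). s ∈ {−1,1} ∧ s(r−q) > 0 ∧ |r| ≤ |a|+1}.  (∗)

Use Löb induction. The two calls preserve I and return integers a and b within 1 of 2ᵖr and 2ᵖq respectively. In particular |r| ≤ 2ᵖ|r| ≤ |a|+1. If a+2 < b, then

2ᵖr ≤ a+1 < b−1 ≤ 2ᵖq,

so r < q. Symmetrically, b+2 < a gives r > q. In the remaining case the induction hypothesis applies at p+1. This proves (∗).

Fix s₀ ∈ {−1,1} and an integer M > |q|. Let F be the indicator of the bounded interval

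{x : s₀(x−q) < 0 and |x| ≤ M+1}.

Compose the assumed triple for e with (∗), framing ↯(F(r)). If the result (s,a) has s ≠ s₀ and |a| ≤ M, then F(r) = 1, and the credit is contradictory. Hence

{↯(∫ F h)} c⁺ {(s,a). s = s₀ ∨ |a| > M}

is provable. By Theorem 1, c⁺ returns a pair with s ≠ s₀ and |a| ≤ M with probability at most ∫ F h. Letting M → ∞ gives

Pr[c,σ ⇓ ≠ s₀] ≤ ∫_{s₀(x−q)<0} h(x) dx.

The choices s₀ = 1 and s₀ = −1 are the two stated inequalities.

Finally, suppose ∫h = 1 and c terminates almost surely. Then

∫_{x<q} h = 1 − ∫_{x>q} h ≤ 1 − Pr[c,σ ⇓ ≠ −1] = Pr[c,σ ⇓ −1] ≤ Pr[c,σ ⇓ ≠ 1] ≤ ∫_{x<q} h,

so equality holds throughout. ∎

## 6. Remarks

**Scope.** The Gaussian and Laplace verifications in [1] are derivations inside the logic. Theorems 1 and 3 apply to them unchanged, and we do not repeat them. Unlike the proof in [1], ours has not been mechanized.

**The convention for values.** Iris-based logics often have wp v {Φ} ⊣⊢ ⇛[E,E] Φ(v) and restrict (Ghost) to non-values. To cover that presentation, take this equivalence as the definition of wp on values. The new wp entails ours, by (Val) and (Upd), and agrees with ours on non-values. So every rule that concludes with a non-value still holds. On values, the structural rules reduce to the laws of updates.

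**Irregular credit functions.** The indicator of the rationals has 𝔼F = 0. Theorem 2 therefore lets a proof assume at no cost that the sampled r is irrational, which is the example asked for in [1]. The indicator of the irrationals also has lower integral 0, so a proof may instead assume that r is rational. There is no conflict: r is existentially quantified, and a terminating run sees only finitely many of its digits.
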